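\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sup}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Mb}{\mathcal{M}_b}
\newcommand{\M}{M^{+}(\R^n)}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}
\title[Ground states and supersolutions]{Existence and density of ground states\\ for quasilinear elliptic equations\\ beyond the Serrin exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $p$-superharmonic ground states of the equation
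$$-\Delta_p u=\sigma\,u^q\quad\text{in }\R^n,$$
where $1<p<n$, $q\ge \frac{n(p-1)}{n-p}$, and $\sigma\ge0$ is a measure. We assume that in one ball $\sigma$ is a nonzero $L^\ell$ function, $\ell>\frac np$; elsewhere it is arbitrary. We prove that a ground state exists if and only if a positive supersolution exists. This gives a necessary and sufficient condition in terms of Wolff potentials, of the kind known for $q<p-1$. For $p-1<q<\frac{n(p-1)}{n-p}$ no condition on the size of $\sigma$ can characterize solvability. The criterion also holds for $(-\Delta)^\al$, $0<\al<\frac n2$.

The underlying phenomenon is an $h$-principle: if $\sigma\in L^\ell_{\rm loc}(\R^n)$ is positive a.e., then \emph{every} positive supersolution is a limit of ground states. Among reverse doubling measures $\sigma$, we determine exactly those for which this is true.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

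This paper is concerned with the ground state problem
\begin{equation}\label{eq1}
\left\{\begin{array}{ll}
-\Delta_pu=\sigma\,u^q & \text{in }\R^n,\\[4pt]
\displaystyle\liminf_{x\to\infty}u(x)=0, & u>0,
\end{array}\right.
\end{equation}
where $1<p<n$, $q>p-1$, and $\sigma$ belongs to the cone $\M$ of nonnegative Radon measures. Solutions are understood in the $p$-superharmonic, or equivalently locally renormalized, sense (\cite{HKM}, \cite{KKT}). They belong to $L^q_{\rm loc}(\R^n,d\sigma)$ and may be unbounded. In parallel we treat the problem
\begin{equation}\label{frac}
\left\{\begin{array}{ll}
(-\Delta)^\al u=\sigma\,u^q & \text{in }\R^n,\\[4pt]
\displaystyle\liminf_{x\to\infty}u(x)=0, & u>0,
\end{array}\right.
\end{equation}
with $0<\al<\frac n2$ and $q>1$, which means that $u$ is the Riesz potential of order $2\al$ of $u^qd\sigma$.

For $0<q<p-1$ these problems are well understood. Brezis and Kamin \cite{BK} characterized the existence of bounded solutions when $p=2$. Cao and Verbitsky found a criterion for the existence of arbitrary solutions \cite{CV1}, and a criterion for the existence of solutions obeying estimates of Brezis--Kamin type \cite{CV2}; see also \cite{V}, \cite{PV3}. In that range there are small positive subsolutions. Hence a supersolution produces a solution by monotone iteration, and solvability depends only on the size of $\sigma$.

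For $q>p-1$ the same iteration may converge to zero. Potential theory still describes the inequality $-\Delta_pu\ge\sigma u^q$ and the inhomogeneous equation $-\Delta_pu=\sigma u^q+\mu$; see Kalton and Verbitsky \cite{KV}, Phuc and Verbitsky \cite{PV1}, \cite{PV2}, and Grigor'yan, Sun and Verbitsky \cite{GSV}. The homogeneous equation looks like a problem of a different nature. Its regular solutions are subject to Pohozaev and Kazdan--Warner identities, which involve derivatives of $\sigma$. Even for $\sigma=1$ they do not exist below the Sobolev exponent (\cite{GS}, \cite{SZ}), although supersolutions exist in a part of that range.

We will show that, for solutions in the sense of \cite{CV1}, \cite{CV2}, the gap between the equation and the inequality closes again, and that it does so exactly at the Serrin exponent.

To treat both problems at once, we put $\al=1$ in the case \eqref{eq1} and $p=2$ in the case \eqref{frac}, and write
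\begin{equation}\label{notation}
d=n-\al p,\quad s=\frac1{p-1},\quad \gamma=ds,\quad q_*=\frac n\gamma,\quad g(x)=(1+|x|)^{-\gamma}.
\end{equation}
Thus $|x|^{-\gamma}$ is a multiple of the fundamental solution, $q_*=\frac{n(p-1)}{n-\al p}$ is the Serrin exponent, and $q>p-1$ means $sq>1$. The Wolff potential of $\mu\in\M$ is
$$\W\mu(x)=\W_{\al,p}\mu(x)=\int_0^\infty\left(\frac{\mu(B(x,t))}{t^d}\right)^s\frac{dt}t .$$
Our existence criterion is the inequality
\begin{equation}\label{crit}
\W(g^q\,d\sigma)\le\kappa\,g\quad\text{in }\R^n,\quad\text{for some }\kappa>0.
\end{equation}
We will also need the set
\begin{equation}\label{Dset}
D_\sigma=\Big\{x\in\R^n:\ \int_{B(x,1)}\frac{d\sigma(y)}{|x-y|^{\gamma q}}=\infty\Big\},
\end{equation}
which consists of the poles of those fundamental solutions that are not in $L^q_{\rm loc}(d\sigma)$, and the reverse doubling condition
\begin{equation}\label{RD}
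\sigma(B(x,t))\le C\,(t/T)^{d+\delta}\,\sigma(B(x,T)),\quad 0<t<T\le1,
\end{equation}
with constants $C,\delta>0$ independent of $x$. For an open set $O\subset\R^n$, consider the following two hypotheses.
\begin{itemize}
\item[(A)] $q\ge q_*$, and in $O$ the measure $\sigma$ has a density in $L^\ell_{\rm loc}(O)$, where $\ell>\frac n{\al p}$.
\item[(B)] \eqref{RD} holds for $x\in O$, and $D_\sigma\cap O$ is dense in $O\cap\supp\sigma$.
\end{itemize}
For instance, an Ahlfors regular measure of dimension $a>d$ satisfies (B) if $q\ge a/\gamma$.

In our first theorem these hypotheses are imposed on a single ball, which may be as small as we like. Outside that ball $\sigma$ is an arbitrary measure.

\begin{theorem}\label{thm1}
Let $q>p-1$ and $\sigma\in\M$. Suppose that {\rm(A)} or {\rm(B)} holds in some open ball $O$ with $\sigma(O)>0$. Then, for each of the problems \eqref{eq1} and \eqref{frac}, the following statements are equivalent:
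\begin{itemize}
\item[(a)] there is a ground state;
\item[(b)] there is a positive supersolution;
\item[(c)] condition \eqref{crit} holds.
\end{itemize}
If they hold, then there are continuum many ground states $u$ such that, with some $c=c(u)>0$,
\begin{equation}\label{twosided}
c^{-1}g\le u\le c\,g\quad\text{in }\R^n\setminus O.
\end{equation}
\end{theorem}

For example, \eqref{crit} holds for every bounded $\sigma$ if $q>q_*$. At the Sobolev exponent this includes coefficients for which the Kazdan--Warner identity rules out regular solutions of finite energy.

The remaining theorems are stated for the $p$-Laplacian. Let $\Sup$ be the set of all $p$-superharmonic functions $u\ge0$ in $\R^n$ with $-\Delta_pu\ge\sigma u^q$, equipped with local convergence in Lebesgue measure. By Fatou's lemma, a limit of solutions belongs to $\Sup$. It turns out that there is no other restriction on such limits.

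\begin{theorem}\label{thm2}
Let $1<p<n$ and $q\ge\frac{n(p-1)}{n-p}$. Let $\sigma\in L^\ell_{\rm loc}(\R^n)$, $\ell>\frac np$, be positive a.e.\ and satisfy \eqref{crit}. Then the closure of the set of solutions to \eqref{eq1} is all of $\Sup$. Moreover, the solutions to \eqref{eq1} such that
\begin{equation}\label{wild}
\int_Bu^{q+\ep}\,d\sigma=\infty\quad\text{for every ball $B$ and every $\ep>0$}
\end{equation}
form a residual subset of $\Sup$.
\end{theorem}

The next theorem identifies the property of $\sigma$ responsible for this behavior.

\begin{theorem}\label{thm3}
Let $1<p<n$ and $q>p-1$, and let $\sigma\in\M$ satisfy \eqref{crit}. If the solutions to \eqref{eq1} are dense in $\Sup$, then $D_\sigma$ is dense in $\R^n$. Conversely, if $D_\sigma$ is dense in $\R^n$ and \eqref{RD} holds for all $x\in\R^n$, then the conclusions of Theorem~\ref{thm2} hold.
\end{theorem}

It will be clear from the proof that $D_\sigma$ is dense if and only if the inequality
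$$\|\W\nu\|_{L^q(B,d\sigma)}\le\varkappa(B)\,\nu(\R^n)^{\frac1{p-1}},\quad\nu\in\M,$$
\emph{fails} for every ball $B$. For $q<p-1$, the constants $\varkappa(B)$ are the building blocks of the intrinsic potentials of \cite{CV1}.

Finally, the restriction $q\ge q_*$ in (A) cannot be relaxed.

\begin{theorem}\label{thm4}
Let $1<p<n$ and $p-1<q<\frac{n(p-1)}{n-p}$. There are positive continuous functions $\sigma$ and $\tilde\sigma$ with $C^{-1}\sigma\le\tilde\sigma\le C\sigma$, both satisfying \eqref{crit}, such that \eqref{eq1} is solvable with the coefficient $\tilde\sigma$ but not with $\sigma$.
\end{theorem}

Combined with \cite{CV1}, this gives a complete picture for positive continuous coefficients and $0<q\ne p-1$. The solvability of \eqref{eq1} is preserved under passing to a comparable coefficient if and only if $q<p-1$ or $q\ge q_*$. We stress that our results concern solutions which are allowed to be singular. They give no criterion for bounded or finite energy solutions.

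The closest earlier results known to us are constructions of singular solutions to $-\Delta u=u^q$. Pacard \cite{Pa} for $q=\frac n{n-2}$, and Chen and Lin \cite{CL} for $q$ slightly larger, obtained solutions with arbitrary closed singular sets by superposing concentrated profiles. Mazzeo and Pacard \cite{MP} used gluing to obtain solutions singular along submanifolds. We also superpose concentrated profiles, but we need neither exact model solutions nor a linearized operator. Small scales are essential here: on the lattice $\mathbb Z^n$, for $q$ slightly above $\frac n{n-2}$, there are positive supersolutions but no positive solutions \cite{GN}.

The idea of the proof is as follows. A supersolution $v$ has a defect $\nu=-\Delta_pv-\sigma v^q\ge0$. We cut $\nu$ into small pieces and concentrate each piece near a point of $D_\sigma$, until its own potential makes $\sigma v^q$ absorb a fixed fraction of its mass. This changes $v$ very little in measure and preserves the differential inequality. Baire's theorem then removes the defect. The scheme is borrowed from the Baire category approach to convex integration (see \cite{DM}, \cite{DS}), with concentration in place of oscillation. The estimates of Kilpel\"ainen and Mal\'y \cite{KM2} take the place of linear superposition.

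Section~\ref{sec2} contains the necessary potential theory, including a superposition lemma. In Section~\ref{sec3} we construct the concentrated measures, and in Section~\ref{sec4} we use them to pass from supersolutions to solutions. Theorems~\ref{thm1}--\ref{thm3} are proved in Section~\ref{sec5}. In Section~\ref{sec6} we prove Theorem~\ref{thm4}, and show by an example that Theorem~\ref{thm2} is false for $\ell<\frac np$.

\section{Supersolutions and Wolff potential estimates}\label{sec2}

We keep the notation \eqref{notation} and always assume $q>p-1$. We write $\W^R\mu$ for the Wolff potential with the integral restricted to $0<t<R$, and $\mu_E$ for the restriction of $\mu$ to $E$. We put $\|\mu\|=\mu(\R^n)$. Weak convergence of measures is tested on $C_0(\R^n)$, the continuous functions with compact support. Note that $\W^R(\mu+\nu)\le2^s(\W^R\mu+\W^R\nu)$.

In the case \eqref{eq1}, let $\U$ be the class of nonnegative $p$-superharmonic functions in $\R^n$, and let $Lu=-\Delta_pu\in\M$. In the case \eqref{frac}, where $\W\mu=d^{-1}|\cdot|^{-d}*\mu$, let $\U$ consist of the functions $u=r+\W\mu\not\equiv\infty$ with $r\ge0$, and let $Lu=\mu$; the normalizing constant can be absorbed in $\sigma$. We call $u\in\U$ a \emph{supersolution} if $Lu\ge u^q\sigma$, and a \emph{solution} if $Lu=u^q\sigma$. The notation $u_k\to u$ refers to the metric
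$$\varrho(u,v)=\int_{\R^n}\min(1,|u-v|)\,e^{-|x|}dx .$$

We will use the following known facts.

\smallskip
(P1) Every $u\in\U$ is lower semicontinuous and finite a.e., and satisfies $u(x)=\operatorname{ess}\liminf_{y\to x}u(y)$ for all $x$. Moreover, $\inf u=\liminf_{x\to\infty}u(x)$, and
\begin{equation}\label{KMglobal}
K^{-1}\W(Lu)\le u-\inf u\le K\,\W(Lu),\quad K=K(n,p).
\end{equation}
For the $p$-Laplacian we also have, for all $x\in\R^n$ and $R>0$,
\begin{equation}\label{KMlocal}
u(x)\le K\inf_{B(x,R)}u+K\,\W^{2R}(Lu)(x),
\end{equation}
and here $u$ need only be nonnegative in $B(x,3R)$.

\smallskip
(P2) If $u_k\in\U$ and $\inf_Bu_k$ is bounded for some ball $B$, then a subsequence converges a.e.\ to an element of $\U$; for the $p$-Laplacian the gradients converge a.e.\ as well. If $u_k\to u$ in $\U$, then $Lu_k\to Lu$ weakly, and
\begin{equation}\label{descent}
u(x)\le\liminf_{k\to\infty}u_k(x_k)\quad\text{whenever }x_k\to x.
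\end{equation}

\smallskip
For Riesz potentials these facts are classical (see \cite{La}). For the $p$-Laplacian see \cite[Ch.~7]{HKM}; the estimates are in \cite{KM2}, the compactness in \cite[Theorem 1.17]{KM1}, and the weak continuity in \cite{TW}. To see \eqref{descent}, let $\lambda<u(x)$. The bounded subsolutions $(\lambda-u_k)_+$ tend to $0$ in measure near $x$, and hence uniformly in a smaller ball \cite[Theorem 3.34]{HKM}.

It follows from (P2) that $(\U,\varrho)$ is complete, and that $\U$ contains the pointwise limits of its bounded increasing sequences. For $0\le\phi\in C_0(\R^n)$ we define the \emph{defect}
$$\D_\phi(u)=\int\phi\,d(Lu)-\int\phi\,u^q\,d\sigma .$$
By (P2) and Fatou's lemma, $\D_\phi$ is upper semicontinuous on $\U$. In particular, the set $\Sup$ of supersolutions is closed. From \eqref{KMglobal} we obtain, for $B=B(x,t)$,
\begin{align}
Lu(B)&\le C\,t^d\big(\inf_Bu\big)^{p-1},&&u\in\U,\label{mass}\\
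\sigma(B)\big(\inf_Bu\big)^{q-p+1}&\le C\,t^d,&&u\in\Sup.\label{infbound}
\end{align}
Also, $u\ge c\,g$ for some $c>0$ whenever $Lu\ne0$.

Let $\Mb$ be the class of $\mu\in\M$ such that $\W\mu$ is bounded. For $\mu\in\Mb$ we define $P\mu\in\U$ as follows. In the case \eqref{frac}, $P\mu=\W\mu$. In the case \eqref{eq1}, Wolff's inequality shows that $\mu\in W^{-1,p'}(B_j)$, where $B_j=B(0,j)$. The $p$-superharmonic solutions $u^j\in W^{1,p}_0(B_j)$ of $-\Delta_pu^j=\mu$ increase with $j$, and $P\mu$ is their limit (see \cite{PV1}, \cite{PV3}). In both cases $P\mu$ is bounded, $\inf P\mu=0$, $L(P\mu)=\mu$, and $P(t\mu)=t^sP\mu$ for $t>0$. Furthermore,
\begin{equation}\label{compare}
\text{if $w\in\U$ is bounded and $\mu\le Lw$, then $\mu\in\Mb$ and $P\mu\le w$.}
\end{equation}
For the $p$-Laplacian, the last inequality is a special case of the following comparison principle.

\smallskip
(P3) Let $\mu\in\Mb$, let $w\in\U$ be bounded, and let $G$ be open (possibly $G=\R^n$). If $w\ge P\mu$ in a neighborhood of $\partial G$, and $Lw\ge\mu$ on $G\cap\{w<P\mu\}$, then $w\ge P\mu$ in $G$.

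\smallskip
Indeed, test both equations with $\varphi=(u^j-w)_+\chi_G\in W_0^{1,p}(B_j)$. Strict monotonicity gives $\nabla\varphi=0$, so $\varphi=0$, and we let $j\to\infty$.

Our first lemma characterizes the existence of supersolutions. Criteria of this kind are known (see \cite{KV}, \cite{PV2}, \cite{GSV}). We give a short proof which covers both operators.

\begin{lemma}\label{lem-crit}
Let $\sigma\in\M$, $\sigma\ne0$. If there is a nontrivial supersolution, then \eqref{crit} holds. Conversely, if \eqref{crit} holds and $\ep>0$ is small, then $w=P(\ep g^q\sigma)$ satisfies $w^q\le\ep g^q$, and so is a supersolution.
\end{lemma}

\begin{proof}
The second statement follows from $w\le K\kappa\,\ep^sg$ and $sq>1$.

Let $u$ be a nontrivial supersolution and $\omega=Lu$. Then $u>0$ and $\omega\ne0$. Fix $x$ and put
$$m(t)=\int_t^\infty\left(\frac{\omega(B(x,\tau))}{\tau^d}\right)^s\frac{d\tau}\tau .$$
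By \eqref{KMglobal}, $u\ge c\,m(t)$ in $B(x,t)$. Hence $0<m(t)<\infty$, and $\omega(B(x,t))\ge c\,m(t)^q\sigma(B(x,t))$. This means that
$$\big(m^{1-sq}\big)'(t)\ge\frac ct\left(\frac{\sigma(B(x,t))}{t^d}\right)^s\quad\text{for a.e. }t>0.$$
Fix $T\ge1$ with $\omega(B(0,T))>0$. Then $m(1+|x|)\ge c\,g(x)$, and integration gives
\begin{equation}\label{c1}
\W^{1+|x|}\sigma(x)\le C\,g(x)^{1-sq}.
\end{equation}
Next, \eqref{KMglobal} gives $u(y)\ge c\,\omega(\overline{B}(0,|y|))^sg(y)$. Therefore,
$$\int_{|y|\ge T}g^q\,d\sigma\le C\int_{|y|\ge T}\frac{d\omega(y)}{\omega(\overline B(0,|y|))^{sq}}\le C\int_{\omega(B(0,T))}^\infty\frac{d\tau}{\tau^{sq}}<\infty .$$
Now split the integral defining $\W(g^q\sigma)(x)$ at $t=(1+|x|)/2$. Since $g\le2^\gamma g(x)$ in $B(x,t)$, we get from \eqref{c1}
\[\W(g^q\sigma)(x)\le C\,g(x)^{sq}\,\W^t\sigma(x)+C\,\|g^q\sigma\|^s\,g(x)\le C\,g(x).\qedhere\]
\end{proof}

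We say that $\mu\in\M$ is a \emph{Kato measure in} an open set $O$ if $\W^R\mu\to0$ as $R\to0$, uniformly on compact subsets of $O$. The point of the next lemma is that the factor in front of the main term in \eqref{superpos} is arbitrarily close to $1$.

\begin{lemma}\label{lem-sup}
Let $\mu,\nu,\omega_k\in\Mb$. Suppose that all $\omega_k$ are supported in a compact set $N$, and $\omega_k\to\nu$ weakly. Put $u_k=P(\mu+\omega_k)$ and $u=P(\mu+\nu)$.
\begin{itemize}
\item[(a)] We have $u_k\to u$.
\item[(b)] Suppose also that $\nu\ne0$, and that $\mu$ is a Kato measure in an open set $O\supset N$. Let $C_0=2^sK$. Then for any $\ep,\eta>0$ and all large $k$,
\begin{equation}\label{superpos}
u_k\le(1+\ep)\,u+C_0\,\W^\eta\omega_k\quad\text{in }\R^n.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
For Riesz potentials (a) is clear. For (b), write $\W\omega_k=\W^\eta\omega_k+h*\omega_k$, where $h(x)=d^{-1}\max(\eta,|x|)^{-d}$. The functions $y\mapsto h(x-y)/h(x)$, $x\in\R^n$, are equicontinuous and uniformly bounded away from $0$ and $\infty$ on $N$. Hence $h*\omega_k\le(1+\ep)\,h*\nu\le(1+\ep)\W\nu$ in $\R^n$ for large $k$, which gives \eqref{superpos}. In the rest of the proof $L=-\Delta_p$.

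(a) Let $N\subset B(0,T)$. By \eqref{KMglobal},
\begin{equation}\label{far}
u_k(x)\le C\big(u(x)+|x|^{-\gamma}\big),\quad|x|\ge2T,
\end{equation}
with $C$ independent of $k$. By (P2), it suffices to show that $w=u$ if $u_k\to w\in\U$ a.e., together with the gradients. We have $Lw=Lu$, so $w$ is bounded, and $\inf w=0$ by \eqref{far}.

Choose $\zeta\in C_0^\infty(\R^n)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B(0,3T)$. Write
$$a(v,u)=|\nabla v|^{p-2}\nabla v-|\nabla u|^{p-2}\nabla u,\qquad e(v,u)=a(v,u)\cdot\nabla(v-u)\ge0.$$
Let $u_k^j,u^j\in W_0^{1,p}(B_j)$ be the functions in the definitions of $u_k$ and $u$. Their Riesz measures agree on the support of $1-\zeta$. Testing with $(1-\zeta)(u_k^j-u^j)$, we obtain
$$\int_{B_j}(1-\zeta)\,e(u_k^j,u^j)\,dx=\int_{B_j}(u_k^j-u^j)\,a(u_k^j,u^j)\cdot\nabla\zeta\,dx.$$
Near $\supp\nabla\zeta$ all these functions are uniformly bounded by \eqref{far}. For large $j$, their gradients are therefore bounded in $L^p$ there, by Caccioppoli's inequality. Let $j\to\infty$ along a subsequence for which the gradients converge a.e., and then let $k\to\infty$. Fatou's lemma on the left and Vitali's theorem on the right give
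$$\int(1-\zeta)\,e(w,u)\,dx\le\int(w-u)\,a(w,u)\cdot\nabla\zeta\,dx=-\int\zeta\,e(w,u)\,dx.$$
The equality comes from testing $Lw=Lu$ with $\zeta(w-u)$. Thus $e(w,u)=0$ a.e., and $w-u$ is constant. Since both infima are zero, $w=u$.

(b) Choose $\delta>0$ so that $N'=\{\dist(\cdot,N)\le3\delta\}\subset O$. We may assume $\eta\le\delta$. We first prove \eqref{superpos} on $N'$. Suppose that, along a subsequence, it fails at points $x_k\in N'$ with $x_k\to x$. Given $\ep'>0$, put $\lambda=u(x)-\ep'$. Choose $R\le\eta/2$ so that $u>\lambda$ on $\overline B(x,4R)$ and $\W^{2R}\mu\le\ep'$ on $N'$.

By \eqref{descent}, $u_k>\lambda$ on $\overline B(x,4R)$ for large $k$. By (P1), the set $\{u<u(x)+\ep'/2\}\cap B(x,R/2)$ has positive measure. Hence, by (a), $\inf_{B(x_k,R)}u_k\le\lambda+2\ep'$ for large $k$. Applying \eqref{KMlocal} to $u_k-\lambda$, we get
\begin{align*}
u_k(x_k)&\le\lambda+2K\ep'+2^sK\big(\ep'+\W^\eta\omega_k(x_k)\big)\\
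&\le u(x_k)+(2K+C_0)\,\ep'+C_0\W^\eta\omega_k(x_k).
\end{align*}
Since $\min_{N'}u>0$, this is a contradiction if $\ep'$ is small.

In particular, for large $k$ we have $u_k\le(1+\ep)u$ on $\{\delta<\dist(\cdot,N)<3\delta\}$. In $G=\{\dist(\cdot,N)>2\delta\}$ we have $Lu_k=\mu\le L((1+\ep)u)$. By (P3), $u_k\le(1+\ep)u$ in $G$. This completes the proof of Lemma~\ref{lem-sup}.
\end{proof}

\section{Concentration of measures}\label{sec3}

Hypotheses (A) and (B) will be used only through the following property.

\begin{defn}\label{def-super}
Let $\Lambda>0$. A compact set $F$ is \emph{$\Lambda$-critical} if $F\cap D_\sigma$ is dense in $F$, and there is $t_0>0$ such that
\begin{equation}\label{regular}
\W^t\sigma(y)\le\Lambda\left(\frac{\sigma(B(x,4t))}{t^d}\right)^s,\quad x\in F,\quad |y-x|\le2t,\quad 0<t\le t_0.
\end{equation}
We call $\sigma$ \emph{supercritical in} an open set $O$ if it is a Kato measure in $O$ and, for some $\Lambda$, there are $\Lambda$-critical sets $F_1\subset F_2\subset\dots\subset O$ whose union $Z$ satisfies $\sigma(O\setminus Z)=0$.
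\end{defn}

\begin{lemma}\label{lem-AB}
If {\rm(A)} or {\rm(B)} holds in $O$, then $\sigma$ is supercritical in $O$. In case {\rm(B)} one can take $Z=O\cap\supp\sigma$.
\end{lemma}

\begin{proof}
Assume (A), with $\ell<\infty$ and density $f$. If $B(x,4t)\Subset O$ and $|y-x|\le2t$, then H\"older's inequality and $\al p>n/\ell$ give
$$\W^t\sigma(y)\le C\big(t^{\al p-n/\ell}\,\|f\|_{L^\ell(B(x,4t))}\big)^s.$$
Hence $\sigma$ is a Kato measure in $O$. By the theorems of Lebesgue and Egorov, the set $\{f>0\}$ is exhausted, up to a null set, by increasing compact sets $F_j$ with the following property. For $x\in F_j$ and $t\le t_j$, the averages of $f$ and $f^\ell$ over $B(x,4t)$ are within a factor $2$ of $f(x)$ and $f(x)^\ell$, respectively. This yields \eqref{regular} with $\Lambda$ independent of $j$. Also $F_j\subset D_\sigma$, because $\gamma q\ge n$.

Assume (B). For $y\in O$ and $t\le1$, \eqref{RD} gives
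$$\W^t\sigma(y)\le C\big(t^{-d}\sigma(B(y,t))\big)^s\le C\big(t^\delta\sigma(B(y,1))\big)^s.$$
This proves the Kato property, and \eqref{regular} on every compact subset of $O$. We take for $F_j$ the closure of $O_j\cap\supp\sigma$, where the open sets $O_j\Subset O$ increase to $O$.
\end{proof}

In the rest of this section, $C$ and $c$ depend only on $n,p,q,\al$ and $\Lambda$. It is important that they do not depend on the parameter $A$ below. We first concentrate a given mass $m$ near one point.

\begin{lemma}\label{lem-bump}
Let $F$ be $\Lambda$-critical, $x\in F\cap D_\sigma$, and $0<R\le t_0/2$. Suppose that $A,m>0$ satisfy
\begin{equation}\label{small}
A\,m^{sq-1}R^{-\gamma q}\,\sigma(B(x,8R))\le1.
\end{equation}
Then there is $\rho\in(0,R]$ such that
$$b(y)=m^s(\rho+|y-x|)^{-\gamma}\quad\text{and}\quad d\omega=A\,b^q\chi_{B(x,R)}\,d\sigma$$
satisfy
$$\|\omega\|=m,\qquad\W\omega\le C\,b\ \text{ in }\R^n,\qquad\omega(\{\W\omega\ge c\,b\})\ge m/2.$$
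\end{lemma}

\begin{proof}
The mass $\|\omega\|$ depends continuously on $\rho$. It is at most $m$ for $\rho=R$, by \eqref{small}, and it tends to $\infty$ as $\rho\to0$, because $x\in D_\sigma$. Fix $\rho$ such that $\|\omega\|=m$. Using \eqref{small} again, we have
\begin{equation}\label{2m}
A\int_{B(x,8R)}b^q\,d\sigma\le2m.
\end{equation}

Let $y\in\R^n$ and $t=(\rho+|y-x|)/2$, so that $b(y)=m^s(2t)^{-\gamma}$. Clearly $\W\omega(y)-\W^t\omega(y)\le\gamma^{-1}m^st^{-\gamma}$. If $\W^t\omega(y)\ne0$, then $B(y,t)$ meets $B(x,R)$, which forces $t<2R$. We have $b\le m^st^{-\gamma}$ in $B(y,t)$, and $b\ge m^s(6t)^{-\gamma}$ in $B(x,4t)$. Hence, by \eqref{regular} and \eqref{2m},
$$\W^t\omega(y)\le\Lambda\,t^{-\gamma}\Big(A\,m^{sq}\,t^{-\gamma q}\,\sigma(B(x,4t))\Big)^s\le\Lambda\,t^{-\gamma}\big(2\cdot6^{\gamma q}\,m\big)^s.$$
This proves the upper estimate.

Finally, choose $a\ge0$ so that both $\{|y-x|\le a\}$ and $\{|y-x|\ge a\}$ have $\omega$-measure at least $m/2$. If $y$ is in the second set, then $B(y,\tau)$ contains the first set for all $\tau>4t$. Therefore $\W\omega(y)\ge c\,b(y)$.
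\end{proof}

\begin{lemma}\label{lem-conc}
Let $\sigma$ and $\nu\ne0$ be Kato measures in $O$, with $\nu$ supported in a $\Lambda$-critical set $F\subset O$. Let $A,H>0$. Then there are a compact set $N\subset O$, Borel sets $E_k\subset N$, and bounded Borel functions $b_k\ge0$ vanishing outside $N$, such that the measures
$$d\omega_k=(A\,b_k^q+H\chi_{E_k})\,d\sigma$$
belong to $\Mb$ and have the following properties.
\begin{itemize}
\item[(a)] $\sigma(E_k)\to0$, and $\omega_k\to\nu$ weakly.
\item[(b)] For every $\ep>0$ there is $\eta\in(0,1)$ such that, for all large $k$,
$$\W^\eta\omega_k\le\ep+C_1\,b_k\,\chi_{E_k}\quad\text{in }\R^n.$$
\item[(c)] For every $0\le\phi\in C_0(\R^n)$,
$$\liminf_{k\to\infty}\int_{E_k}\phi\,(\W\omega_k)^q\,d\sigma\ge\frac{c_1}A\int\phi\,d\nu.$$
\end{itemize}
The constants $C_1,c_1>0$ depend only on $n,p,q,\al$ and $\Lambda$.
\end{lemma}

\begin{proof}
Let $N\subset O$ be a compact neighborhood of $F$. Then $\W^\eta\sigma_N\to0$ and $\W^\eta\nu\to0$ uniformly in $\R^n$ as $\eta\to0$. In particular $\sigma_N\in\Mb$, and
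$$\beta=\beta(R)=\sup\big\{t^{-d}(\sigma+\nu)(B(x,t)):\ x\in F,\ 0<t\le8R\big\}\to0\quad\text{as }R\to0.$$

For small $R>0$, choose a maximal set of points $x_i\in F\cap D_\sigma$ with mutual distances at least $2R$. The balls $B(x_i,R)\subset N$ are disjoint, and the balls $B(x_i,3R)$ cover $F$. Partition $F$ into Borel sets $Q_i\subset B(x_i,3R)$, put $m_i=\nu(Q_i)$, and discard the indices with $m_i=0$. Since $m_i\le\beta\,(3R)^d$ and $\gamma q=dsq$, we have
$$A\,m_i^{sq-1}R^{-\gamma q}\,\sigma(B(x_i,8R))\le CA\,\beta^{sq}\le1$$
for small $R$. Lemma~\ref{lem-bump} provides functions $b^{(i)}$ and measures $\omega^{(i)}$ of mass $m_i$. Set
$$b=\sum_ib^{(i)}\chi_{B(x_i,R)},\qquad\omega'=\sum_i\omega^{(i)}=A\,b^q\sigma,\qquad E=\{b>\beta^{s/2}\}.$$
We take for $b_k$ and $E_k$ the function $b$ and the set $E$ corresponding to a sequence $R=R_k\to0$.

(a) The set $E\cap B(x_i,R)$ lies in a ball $B(x_i,t_i)$ with $t_i\le R$ and $t_i^d\le m_i\beta^{-1/2}$. Hence $\sigma(E)\le\beta\sum t_i^d\le\beta^{1/2}\|\nu\|$. The measure $\omega'$ is obtained from $\nu$ by moving mass over distances less than $4R$, so $\omega'\to\nu$ weakly.

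(b) For the same reason, $\omega'(B(y,t))\le\nu(B(y,5t))$ if $t\ge R$. The ball $B(y,R)$ meets at most $3^n$ of the balls $B(x_i,R)$, and $b^{(i)}\le m_i^sR^{-\gamma}\le C\beta^s$ outside $B(x_i,R)$. By Lemma~\ref{lem-bump},
$$\W^\eta\omega'\le\W^R\omega'+5^\gamma\,\W^{5\eta}\nu\le C\big(b+\beta^s+\W^{5\eta}\nu\big).$$
Consequently,
$$\W^\eta(\omega'+H\sigma_E)\le C\big(b\chi_E+\beta^{s/2}+\beta^s+\W^{5\eta}\nu+H^s\,\W^\eta\sigma_N\big).$$
It remains to take first $\eta$, and then $R$, small.

(c) Let $G=\{\W\omega'\ge c\,b\}$, with $c$ from Lemma~\ref{lem-bump}. Then
$$\int_E\phi\,(\W\omega')^q\,d\sigma\ge\frac{c^q}A\int_{E\cap G}\phi\,d\omega'.$$
Here $\omega'(\R^n\setminus E)\le A\beta^{sq/2}\sigma(N)\to0$, and $\omega'(G\cap B(x_i,R))\ge m_i/2$ for each $i$. Since $\phi$ is uniformly continuous, (c) follows with $c_1=c^q/2$.
\end{proof}

\section{Solutions as limits of supersolutions}\label{sec4}

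Throughout this section $\sigma$ is supercritical in an open set $O$, and $\Lambda$, $F_j$, $Z$ are as in Definition~\ref{def-super}. We put $\sigma'=\sigma_{\R^n\setminus O}$. Since nothing is assumed about $\sigma'$, we work with supersolutions that solve the equation exactly outside $O$.

\subsection{Elementary supersolutions}
Let $\omega\in\M$ be carried by $O$. Suppose that
\begin{equation}\label{outer}
Lw\ge\omega+w^q\sigma'\quad\text{for some bounded }w\in\U.
\end{equation}
Define $z_0=0$ and $z_{i+1}=P(\omega+z_i^q\sigma')$. By \eqref{compare}, this sequence is well defined, increasing, and bounded by $w$. We denote its limit by $T\omega$. By (P2), $v=T\omega$ satisfies
$$Lv=\omega+v^q\sigma',$$
so it is the least bounded solution of the inequality \eqref{outer}. Also $v=P(Lv)$, because $z_{i}\le P(Lv)\le v$ for all $i$. If $O=\R^n$, then $T=P$.

We call $v=T\omega$ an \emph{elementary supersolution} if $\omega$ is a Kato measure in $O$, is carried by $Z$, and satisfies $\omega\ge v^q\sigma_O$.

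\begin{lemma}\label{lem-theta}
Let $v=T\omega$ be elementary and $0<\theta<1$. Then $v_\theta=T(\theta^{p-1}\omega)$ is elementary, $v_\theta\le\theta v$, and $v_\theta$ increases to $v$ pointwise as $\theta\uparrow1$.
\end{lemma}

\begin{proof}
Since $\theta^q\le\theta^{p-1}$, the function $\theta v$ satisfies \eqref{outer} with $\theta^{p-1}\omega$ in place of $\omega$. Hence $v_\theta\le\theta v$, and $v_\theta^q\sigma_O\le\theta^{p-1}\omega$. By minimality, $v_\theta$ increases with $\theta$. Its limit satisfies \eqref{outer}, by (P2), and is therefore equal to $v$.
\end{proof}

\subsection{Reduction of the defect}
The following lemma is the main step of the construction.

\begin{lemma}\label{lem-main}
There is $c_2=c_2(n,p,q,\al,\Lambda)\in(0,1)$ with the following property. Let $v$ be elementary, $0\le\phi\in C_0(\R^n)$, and $\delta>0$. Then there is an elementary $\tilde v$ such that
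\begin{equation}\label{reduce}
\varrho(\tilde v,v)<\delta,\qquad\tilde v\le v\ \text{ in }\R^n\setminus O,\qquad\D_\phi(\tilde v)\le(1-c_2)\,\D_\phi(v).
\end{equation}
Moreover, there is a Borel set $E$ such that
\begin{equation}\label{gain}
\sigma(E)<\delta,\qquad\int_E\phi\,\tilde v^q\,d\sigma\ge c_2\,\D_\phi(v).
\end{equation}
\end{lemma}

\begin{proof}
Let $v=T\omega$ and $\nu=\omega-v^q\sigma_O$, so that $\D_\phi(v)=\int\phi\,d\nu$. We may assume that this number is positive; then $v>0$. Fix $\theta\in(0,1)$ and $j$ with $\nu(F_j)>0$, and put
$$\nu_0=\theta^{p-1}\nu_{F_j},\qquad\mu=\theta^{p-1}Lv-\nu_0\ \ge\ \theta^{p-1}v^q\sigma.$$
Both are Kato measures in $O$, and $P(\mu+\nu_0)=\theta v$. We apply Lemma~\ref{lem-conc} to $\nu_0$ with
$$A=(2C_0C_1)^q,\qquad H=(2\sup v)^q,$$
and set $w_k=P(\mu+\omega_k)$. Note that $A$ does not depend on $v$, $\theta$ or $j$. By Lemma~\ref{lem-sup}(a), $w_k\to\theta v$.

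\smallskip
\emph{Step 1: $w_k$ is a supersolution for large $k$.} Let $\theta'=\theta^{(p-1)/q}$, so that $\theta<\theta'<1$. For $\eta<1$, the function $\W^\eta\omega_k$ vanishes outside the closed $1$-neighborhood of $N$, and on that neighborhood $v$ has a positive minimum. Hence Lemmas~\ref{lem-sup}(b) and \ref{lem-conc}(b), with $\ep$ small enough, give
\begin{equation}\label{wk}
w_k\le\theta'v+C_0C_1\,b_k\,\chi_{E_k}\quad\text{in }\R^n
\end{equation}
for large $k$. Outside $E_k$ this yields $w_k^q\le\theta^{p-1}v^q$, and on $E_k$ it yields $w_k^q\le H+A\,b_k^q$. Therefore
\begin{equation}\label{wksuper}
w_k^q\,\sigma\le\mu+\omega_k=Lw_k .
\end{equation}

\emph{Step 2: solving the equation outside $O$.} Let
$$\tilde\omega_k=(Lw_k)_O=\theta^{p-1}\omega-\nu_0+\omega_k.$$
This is a Kato measure in $O$ carried by $Z$, since $\omega_k$ has a bounded density with respect to $\sigma_N$. By \eqref{wksuper}, $\tilde v_k=T\tilde\omega_k$ exists, satisfies $\tilde v_k\le w_k$, and is elementary. By \eqref{wk}, $\tilde v_k\le v$ outside $O$.

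Passing to a subsequence, we may assume that $\tilde v_k\to z\in\U$, where $z\le\theta v$. Since $\tilde\omega_k\to\theta^{p-1}\omega$ weakly, (P2) and Fatou's lemma give $Lz\ge\theta^{p-1}\omega+z^q\sigma'$. Hence $v_\theta\le z\le v$. In particular,
\begin{equation}\label{close}
\limsup_{k\to\infty}\varrho(\tilde v_k,v)\le\varrho(v_\theta,v),\qquad\liminf_{k\to\infty}\tilde v_k\ge v_\theta\ \text{ everywhere}.
\end{equation}

\emph{Step 3: the defect.} Let $2c_2=\min(1,\,c_1K^{-q}A^{-1})$. Since $\tilde v_k\ge K^{-1}\W\omega_k$, Lemma~\ref{lem-conc}(c) gives
\begin{equation}\label{gaink}
\liminf_{k\to\infty}\int_{E_k}\phi\,\tilde v_k^q\,d\sigma\ge2c_2\int\phi\,d\nu_0.
\end{equation}
On $O\setminus E_k$ we bound $\tilde v_k$ from below by $\min(\tilde v_k,v_\theta)$, which converges boundedly to $v_\theta$ by \eqref{close}. Since $\sigma(E_k)\to0$, we obtain
$$\limsup_{k\to\infty}\D_\phi(\tilde v_k)\le\theta^{p-1}\int\phi\,d\omega-\int_O\phi\,v_\theta^q\,d\sigma-2c_2\int\phi\,d\nu_0.$$
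Now let $\theta\uparrow1$ and $j\to\infty$. Then $\int\phi\,d\nu_0\to\D_\phi(v)$, because $\nu$ is carried by $Z$. By Lemma~\ref{lem-theta}, the right-hand side tends to $(1-2c_2)\D_\phi(v)$, and $\varrho(v_\theta,v)\to0$. So we can fix $\theta$ and $j$, and then $k$, such that $\tilde v=\tilde v_k$ and $E=E_k$ satisfy \eqref{reduce} and, by \eqref{gaink}, also \eqref{gain}. This completes the proof of Lemma~\ref{lem-main}.
\end{proof}

\begin{prop}\label{baire}
Let $v_0$ be elementary. Let $X$ be the closure in $\U$ of the set of all elementary $v$ such that $v\le v_0$ in $\R^n\setminus O$. Then the solutions of $Lu=u^q\sigma$ which lie in $X$ form a dense $G_\delta$ subset of $X$.
\end{prop}

\begin{proof}
The space $X\subset\Sup$ is complete. By upper semicontinuity, the set $\{u\in X:\D_\phi(u)<\ep\}$ is open in $X$ for every $\phi$ and $\ep>0$. It is also dense. Indeed, let $v$ be elementary, with $v\le v_0$ outside $O$, and let $\delta>0$. Choose $m$ with $(1-c_2)^m\D_\phi(v)<\ep$, and apply Lemma~\ref{lem-main} $m$ times with $\delta/m$ in place of $\delta$. The result lies in our set, within distance $\delta$ of $v$.

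Now take $0\le\phi_i\in C_0(\R^n)$ with $\phi_i=1$ in $B(0,i)$. A supersolution $u$ is a solution if and only if $\D_{\phi_i}(u)<1/i$ for all $i$. It remains to apply Baire's theorem.
\end{proof}

\section{Proofs of Theorem \ref{thm1}, Theorem \ref{thm2}, and Theorem \ref{thm3}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm1}]
Clearly (a) implies (b), and (b) implies (c) by Lemma~\ref{lem-crit}. Assume (c). By Lemma~\ref{lem-AB}, $\sigma$ is supercritical in $O$. Let $w=P(\ep g^q\sigma)$ be the supersolution of Lemma~\ref{lem-crit}, and let $\omega=\ep g^q\sigma_O$. Then \eqref{outer} holds, and $v_0=T\omega$ is a nonzero elementary supersolution with $v_0\le w\le Cg$.

Let $X$ be as in Proposition~\ref{baire}. It has no isolated points. Indeed, by Lemma~\ref{lem-theta}, a nonzero elementary $v$ is the limit of $v_\theta\ne v$ as $\theta\to1$, while $0$ is the limit of $(v_0)_\theta\ne0$ as $\theta\to0$. A dense $G_\delta$ subset of a nonempty complete metric space without isolated points contains a Cantor set. Hence $X$ contains continuum many nonzero solutions $u$.

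By \eqref{descent}, each of them satisfies $u\le v_0\le Cg$ outside $O$. In particular $u$ vanishes at infinity. Then $Lu\ne0$ by \eqref{KMglobal}, and so $u\ge c\,g$. This proves (a) and \eqref{twosided}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} and of the second part of Theorem \ref{thm3}]
In both situations Lemma~\ref{lem-AB} shows that $\sigma$ is supercritical in $O=\R^n$. Moreover, $\sigma$ has full support, and $\R^n\setminus Z$ has Lebesgue measure zero. We first prove that elementary supersolutions are dense in $\Sup$.

\smallskip
\emph{Step 1: bounded supersolutions are dense.} We use a concave change of the unknown, as in \cite{BCMR}. For $\ep>0$ let
$$\Phi(t)=\big(t^{1-sq}+\ep\big)^{\frac1{1-sq}},\quad0<t\le\infty.$$
This function is bounded, increasing and concave, and $\Phi'(t)^{p-1}t^q=\Phi(t)^q$. Let $u\in\Sup$, $u\not\equiv0$, and let $u_M=\min(u,M)$. Since $u$ is a local renormalized solution, $Lu_M\ge(Lu)_{\{u<M\}}$ (see \cite{KKT} and \cite[Sec.~3]{PV3}). Test the equation for $u_M$ with $\Phi'(u_M)^{p-1}\phi$, where $0\le\phi\in C_0^\infty(\R^n)$. Since $\Phi''\le0$, we find that $\Phi(u_M)\in\U$ and
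$$L\Phi(u_M)\ge\Phi'(u_M)^{p-1}Lu_M\ge\Phi(u)^q\,\sigma_{\{u<M\}}.$$
As $u<\infty$ $\sigma$-a.e., letting $M\to\infty$ gives $\Phi(u)\in\Sup$. Finally, $\Phi(u)\to u$ as $\ep\to0$.

\smallskip
\emph{Step 2: penalization.} Let $u\in\Sup$ be bounded, so that $\mu=u^q\sigma\in\Mb$. For $k\ge1$ consider the map
$$h\mapsto k\,\big(u-P(\mu+h\,dx)\big)_+\,\chi_{B_k}$$
of the convex set $\{h\in L^2(B_k):0\le h\le k\sup u\}$ into itself. By Lemma~\ref{lem-sup}(a), it takes weakly convergent sequences to norm convergent ones. By Schauder's theorem it has a fixed point $h_k$. Put $v_k=P(\mu+h_k\,dx)$.

On $\{u<v_k\}$ we have $h_k=0$ a.e., so $Lv_k=\mu\le Lu$ there. By (P3), $v_k\le u$. Hence $Lv_k\ge v_k^q\sigma$. Since $Lv_k$ is a Kato measure carried by $Z$, the function $v_k$ is elementary. By \eqref{mass}, for $k\ge R$,
$$k\int_{B(0,R)}(u-v_k)\,dx\le Lv_k(B(0,R))\le CR^d(\sup u)^{p-1}.$$
Thus $v_k\to u$.

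\smallskip
\emph{Step 3: conclusion.} By Steps 1 and 2, $X=\Sup$ in Proposition~\ref{baire}, so solutions are residual in $\Sup$. The sets $\{u\in\Sup:\inf u<1/i\}$ are open by (P1). They are dense, because they contain all elementary supersolutions. The point $0$ is not isolated in $\Sup$, by Lemma~\ref{lem-crit}. Hence the solutions to \eqref{eq1} are residual, and in particular dense, in $\Sup$.

For \eqref{wild} it suffices to show that, for any ball $B$ and any $\ep,M>0$, the set
$$Y=\Big\{u\in\Sup:\ \int_Bu^{q+\ep}d\sigma\le M\Big\}$$
is nowhere dense. It is closed by \eqref{descent}. Suppose that its interior is not empty. Then the interior contains an elementary $v\ne0$, and also $\theta v$ for some $\theta\in(0,1)$. The function $\theta v$ is elementary. For any nonzero $0\le\phi\in C_0(B)$,
$$\D_\phi(\theta v)\ge(\theta^{p-1}-\theta^q)\int\phi\,v^q\,d\sigma>0.$$
Apply Lemma~\ref{lem-main} to $\theta v$. For small $\delta$ we have $\tilde v\in Y$, so \eqref{gain} and H\"older's inequality give
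$$c_2\,\D_\phi(\theta v)\le(\sup\phi)\,M^{\frac q{q+\ep}}\,\delta^{\frac\ep{q+\ep}}.$$
Letting $\delta\to0$, we reach a contradiction.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm3}]
Suppose that $D_\sigma$ is not dense. The integral in \eqref{Dset} is a lower semicontinuous function of $x$, finite in some ball. By Baire's theorem it is bounded in a smaller open ball $B$, which we take of diameter less than $1$.

Let $\omega\ne0$ be a finite measure, and put $I=\int|x-y|^{-\gamma q}d\omega(x)$. Then $\omega(B(y,t))\le\min(\|\omega\|,\,I\,t^{\gamma q})$, and $\gamma q>d$. Following Hedberg \cite{He}, we split the Wolff integral at the point where the two bounds agree. This gives $(\W\omega(y))^q\le C\|\omega\|^{sq-1}I$. By Fubini's theorem,
\begin{equation}\label{1q}
\int_B(\W\omega)^q\,d\sigma\le C\,\|\omega\|^{sq}\quad\text{for all $\omega$ carried by $B$}.
\end{equation}

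Let $\mu=\ep\,(g^q\sigma+\chi_B\,dx)$ and $v=P\mu$. By \eqref{crit}, $v\le C\ep^sg$, so $v\in\Sup$ for small $\ep$. We claim that, for small $\ep$, $v$ is not a limit of solutions.

Suppose that $u_k\to v$, where $\mu_k=Lu_k=u_k^q\sigma$. Let $Q$ be an open ball of radius $\rho$ with $6Q\subset B$. By \eqref{KMlocal} with $R=2\rho$,
$$u_k\le K\inf_Qu_k+K\,\W\big((\mu_k)_{5Q}\big)\quad\text{in }Q.$$
Raising this to the power $q$, integrating against $\sigma$, and using \eqref{1q}, we obtain
$$\mu_k(Q)\le C\big(\inf_Qu_k\big)^q\sigma(Q)+C\,\mu_k(5Q)^{sq}.$$
In the limit,
$$\mu(Q)\le C\ep^{sq}\sigma(Q)+C\,\mu(6Q)^{sq},$$
with $C$ independent of $\ep$ and $Q$. Since $sq>1$, for small $\ep$ the first term on the right is at most $\mu(Q)/2$. Hence $\mu(Q)\le C\mu(6Q)^{sq}$. Cover $\frac12B$ by balls $Q$ of small radius $\rho$ such that the balls $6Q$ have bounded overlap. By \eqref{mass}, $\mu(6Q)\le C\rho^d$, and so
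$$\mu(\tfrac12B)\le C\rho^{d(sq-1)}\mu(B)\to0\quad\text{as }\rho\to0.$$
This contradicts the definition of $\mu$, and completes the proof of Theorem~\ref{thm3}.
\end{proof}

\begin{rmk}
The facts about $\Delta_p$ used so far hold for $\operatorname{div}\mathcal A(x,\nabla u)$ under the growth, strict monotonicity and homogeneity assumptions of \cite{HKM}. Theorems~\ref{thm1}--\ref{thm3} therefore extend to these operators with the same proofs.
\end{rmk}

\section{The subcritical case and rough coefficients}\label{sec6}

In this section $L=-\Delta_p$.

\begin{proof}[Proof of Theorem \ref{thm4}]
Since $p-1<q<q_*$, we have $0<n-\gamma q<p$. Choose $a\in(n-\gamma q,\,p)$ such that
\begin{equation}\label{choice}
\frac{n-a}{q+1}>\frac{n-p}p .
\end{equation}
This is possible because for $a=n-\gamma q$ the inequality reduces to $q>p-1$. Let
$$\sigma(x)=(1+|x|^2)^{-a/2}.$$
Since $\gamma q+a>n$, condition \eqref{crit} holds. The function $v=P(g^q\sigma)$ is continuous and comparable to $g$. It solves \eqref{eq1} with the coefficient $\tilde\sigma=(g/v)^q\sigma$, which is comparable to $\sigma$.

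Suppose that $u$ solves \eqref{eq1} with the coefficient $\sigma$. We first show that $u\in C^1(\R^n)$ and
\begin{equation}\label{decay}
u(x)+(1+|x|)\,|\nabla u(x)|\le C\,(1+|x|)^{-\beta},\qquad\beta=\frac{p-a}{q-p+1}.
\end{equation}
Fix $x$, put $R=1+|x|$, and let $w(y)=R^\beta u(x+Ry/16)$. Then $-\Delta_pw=f\,w^q$, where $C^{-1}\le f\le C$ in $B(0,8)$, with $C$ independent of $x$. By \eqref{infbound} and the weak Harnack inequality \cite{HKM}, $w$ is bounded in $L^t(B(0,4))$ for every $t<q_*$, uniformly in $x$.

Suppose that $w$ is bounded in $L^t$, $t>q$, on some ball in $B(0,4)$. Apply \eqref{KMlocal}, and use Young's convolution inequality on each dyadic scale of the Wolff integral. It follows that $w$ is bounded in $L^{t'}$ on any smaller concentric ball, provided that
$$\frac1{t'}>s\Big(\frac qt-\frac pn\Big),\qquad t\le t'\le\infty.$$
The affine map $\tau\mapsto s(q\tau-p/n)$ has slope $sq>1$. Its fixed point $\frac p{n(q-p+1)}$ is greater than $1/q_*$, because $q<q_*$. So if we start with $t$ close to $q_*$, we reach $t'=\infty$ in finitely many steps. Thus $w\le C$ in $B(0,1)$. The interior $C^1$ estimates of \cite{To} now give \eqref{decay}.

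Inequality \eqref{choice} is equivalent to $p(\beta+1)>n$, and $a+\beta(q+1)=p(\beta+1)$. Hence $|\nabla u|^p$, $\sigma u^{q+1}$ and $u|\nabla u|^{p-1}/(1+|x|)$ are integrable over $\R^n$. Testing the equation with $u\,\zeta(x/R)$, where $\zeta$ is a cutoff function, and letting $R\to\infty$, we get
$$\int|\nabla u|^p\,dx=\int\sigma\,u^{q+1}dx.$$
The Pohozaev identity with compactly supported vector fields is valid for $C^1$ solutions \cite{DMS}. With the field $x\,\zeta(x/R)$ it gives, as $R\to\infty$,
$$\frac{n-p}p\int|\nabla u|^p\,dx=\frac1{q+1}\int(n\sigma+x\cdot\nabla\sigma)\,u^{q+1}dx\ge\frac{n-a}{q+1}\int\sigma\,u^{q+1}dx.$$
Since $u>0$, this contradicts \eqref{choice}.
\end{proof}

We end with an example which shows that, for $q\ge q_*$, Theorem~\ref{thm2} fails for every $1<\ell<\frac np$, and that \eqref{RD} cannot be dropped from Theorem~\ref{thm3}. For $j\ge1$ let $\delta_j=2^{-j^2}$, and let $\Gamma_j$ be a finite $\delta_j$-net in $B(0,1)$. Put
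$$\sigma=e^{-|x|}+\sum_{j\ge1}\sigma_j,\qquad\sigma_j=2^{-j}\rho_j^{-p}\sum_{z\in\Gamma_j}\chi_{B(z,\rho_j)}.$$
If $\rho_j<\delta_j$ is small enough, then $\|\sigma_j\|_{L^\ell}\le2^{-j}$ and $\W\sigma_j\le C2^{-js}$. The expression $(\W\mu)^{\min(1,p-1)}$ is countably subadditive in $\mu$, so $\W\sigma$ is bounded. It follows that $\sigma\in L^\ell(\R^n)$ is positive and satisfies \eqref{crit}, and that $D_\sigma=\R^n$.

Let $u\in\Sup$ and $M_j=2^{j/(q-p+1)}$. By \eqref{infbound}, $\inf_{B(z,\rho_j)}u\le CM_j$ for all $z\in\Gamma_j$. Hence $Lu(B(0,4))\le C$ by \eqref{mass}, and \eqref{KMlocal} gives
$$u\le CM_j+K\,\W^{4\delta_j}(Lu)\quad\text{in }B(0,1).$$
Summing over dyadic scales, we see that
$$\int_{B(0,1)}\big(\W^{4\delta_j}(Lu)\big)^{p-1}dx\le C\delta_j^p.$$
Therefore $u\le CM_j$ in $B(0,1)$ outside a set of measure at most $C2^{-pj^2}$. Thus $\Sup$ is bounded in $L^t(B(0,1))$ for every $t<\infty$, and the functions $\sigma u^q$, $u\in\Sup$, are uniformly integrable in $B(0,1)$. So every limit of solutions solves the equation in $B(0,1)$. If $u\in\Sup$ is positive, then $u/2$ is a supersolution which does not, and it cannot be approximated by solutions.

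\end{document}
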